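\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newproof{proof}{Proof}
\numberwithin{equation}{section}

\newcommand{\1}{{\bf 1}}
\newcommand{\sbf}{{\bf s}}
\newcommand{\tbf}{{\bf t}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\id}{{\rm id}}
\newcommand{\de}{{\rm d}}
\newcommand{\tto}{\rightrightarrows}

\begin{document}

\begin{frontmatter}

\title{An elementary proof of the orbit theorem for Banach-Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belti\c t\u a, Goli\'nski, Jakimowicz and Pelletier on the isotropy groups and orbits of Banach-Lie groupoids.
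One estimate for an ordinary differential equation replaces the integration of non-split distributions, and it shows in addition that the isotropy groups are embedded.
The two purity clauses of the original statement are false in general; we give counterexamples and the exact conditions under which they hold.
\end{abstract}

\end{frontmatter}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The isotropy groups of a Lie groupoid are Lie groups, and its source fibers are principal bundles over its orbits.
For groupoids modeled on Banach spaces these facts are delicate, because the differential of the target map along a source fiber may have a non-closed range and a non-split kernel, so that no constant rank theorem applies.
The earlier approaches include the following:
\begin{itemize}
\item in finite dimensions, the Frobenius theorem (cf.\ \cite[Th.~5.4]{MM03});
\item over a finite-dimensional base, a constant rank theorem (cf.\ \cite[App.~A]{SW16});
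\item for arbitrary Banach-Lie groupoids, Pelletier's integrability theorem for weak distributions \cite[Th.~4]{Pe12} (cf.\ \cite[Th.~3.3]{BGJP19}, and also \cite[\S 4.4]{PC25}).
\end{itemize}
The last of these, due to Belti\c t\u a, Goli\'nski, Jakimowicz and Pelletier, is the only proof we know in the general Banach setting.
It builds a bundle out of the kernels, checks a bracket condition, integrates that bundle, and compares the leaves with the fibers.
The orbits are then obtained from the theory of proper actions and Bourbaki's quotient theorem.

Here we write down a chart in which the isotropy group is a linear subspace.
The only tools are the inverse function theorem and the flow of a vector field; no distributions, Lie brackets, leaves or proper actions occur.
The underlying idea is that a vector field with a small Lipschitz constant has no nonconstant orbit of period~$1$.
This is Yorke's period bound \cite{Yo69}, extended to Banach spaces in \cite{LY71}.
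Crainic and Fernandes applied it to the exponential map of a finite-dimensional Lie algebroid \cite[proof of Th.~4.1, Claim~4]{CF03}, and their argument is the closest precedent of ours.
Our observation is that this idea alone yields the isotropy groups of any Banach-Lie groupoid, with their induced topology.
After that, the classical slice construction for homogeneous spaces (cf.\ \cite[Ch.~III, \S 1]{Bo72}) gives the orbits.

The paper is arranged as follows.
Section~\ref{Sect2} fixes the terminology and proves the estimate (Lemma~\ref{key}).
Section~\ref{Sect3} contains the proof of the orbit theorem (Theorem~\ref{main}), which uses no result of \cite{BGJP19}.
It covers every assertion of \cite[Th.~3.3]{BGJP19} except two clauses stating that certain manifolds are pure, which are replaced by necessary and sufficient conditions.
Section~\ref{Sect4} shows that these two clauses are false as originally stated (Examples \ref{ex1} and~\ref{ex2}).

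\section{Preliminaries and notation}\label{Sect2}

\subsection{Manifolds and embedded submanifolds}\label{conv}

As in \cite{BGJP19}, ``n.n.H.'' stands for ``not necessarily Hausdorff'', and the model space of a manifold may depend on the connected component.
Points of a n.n.H.\ Banach manifold are closed.
A manifold is \emph{pure} if all its tangent spaces are isomorphic.
A smooth map is a \emph{weak immersion} if its tangent maps are injective, and a \emph{submersion} if they are surjective with split kernels.

We use three standard facts \cite[Ch.~I, II, IV]{La01}: the inverse function theorem; its corollary that a submersion is locally a projection; and the fact that the flow of a smooth vector field on an open subset of a Banach space has an open domain and is smooth.

A subset $Z$ of a n.n.H.\ Banach manifold $Q$ is an \emph{embedded submanifold} if around each of its points there is a chart $\phi\colon W\to\EE$ of $Q$ with
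$$\phi(W\cap Z)=\phi(W)\cap\KK$$
for a closed, possibly non-split, linear subspace $\KK\subseteq\EE$.
A smooth $\EE$-valued map with values in $\KK$ is smooth as a map into~$\KK$.
Hence the restricted charts make $Z$ a manifold with the induced topology, and a map into $Z$ is smooth if and only if it is smooth into~$Q$.
If $Z$ is also a closed subset, it is a closed submanifold in the weaker, immersed sense of \cite[\S 2.1]{BGJP19}.
Since a submersion defined on $Q$ is locally a projection, its fibers, and their embedded submanifolds, are embedded submanifolds of~$Q$.

Let $\KK\subseteq\EE\subseteq\FF$ be closed subspaces.
If $\KK$ splits in $\FF$ then it splits in $\EE$, and the converse holds when $\EE$ splits in~$\FF$.
This is seen by restricting or composing projections.

\subsection{A lemma on level sets}

\begin{lemma}\label{key}
Let $\Omega\subseteq\EE$ and $U\subseteq\FF$ be open neighborhoods of $0$ in Banach spaces, and let $f\colon\Omega\to U$ be smooth with $f(0)=0$.
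Assume that there are smooth maps $X\colon\Omega\times\EE\to\EE$ and $Y\colon U\times\EE\to\FF$, linear in the second variable, with
$$X(0,v)=v\quad\text{and}\quad f'(u)X(u,v)=Y(f(u),v)\qquad(u\in\Omega,\ v\in\EE).$$
Then there is a diffeomorphism $e$ from an open neighborhood $V$ of $0\in\EE$ onto an open subset of $\Omega$, with $e(0)=0$ and $e'(0)=\id$, such that
\begin{equation}\label{est}
\Vert f(e(v))-f'(0)v\Vert\le\tfrac12\Vert f'(0)v\Vert\qquad(v\in V).
\end{equation}
In particular, $f(e(v))=0$ if and only if $v\in\ker f'(0)$.
\end{lemma}

\begin{proof}
Since $Y(\cdot,0)=0$, the derivative of $Y$ in its first variable vanishes at $(0,0)$.
Replacing $U$ by a small ball around $0$, and $\Omega$ by the preimage of that ball, we may therefore assume that $Y(\cdot,v)$ is $\frac13$-Lipschitz on $U$ for all small~$v$.

Let $\gamma_v$ be the solution in $\Omega$ of $\dot\gamma=X(\gamma,v)$, $\gamma(0)=0$.
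One has $\gamma_0\equiv0$, so the flow theorem for the vector field $(u,v)\mapsto(X(u,v),0)$ shows that $e(v):=\gamma_v(1)$ is defined and smooth for small~$v$.
By linearity, $e(\tau v)=\gamma_v(\tau)$ for small $\tau\in\RR$, whence $e'(0)v=X(0,v)=v$.
Thus $e$ is a diffeomorphism on a neighborhood $V$ of $0$, which we take small enough for the Lipschitz bound to hold.

Fix $v\in V$ and put $a:=f'(0)v=Y(0,v)$, $c:=f\circ\gamma_v$, and $m:=\max_{[0,1]}\Vert\dot c\Vert$.
Then $c(0)=0$ and $\dot c=Y(c,v)$, so for $0\le\tau\le1$
$$\Vert\dot c(\tau)-a\Vert=\Vert Y(c(\tau),v)-Y(0,v)\Vert\le\tfrac13\Vert c(\tau)\Vert\le\tfrac13m.$$
This gives $m\le\Vert a\Vert+\frac13m$, that is, $\frac13m\le\frac12\Vert a\Vert$.
Integrating over $[0,1]$ we obtain $\Vert c(1)-a\Vert\le\frac12\Vert a\Vert$, which is~\eqref{est}.
\qed
\end{proof}

\section{Isotropy groups and orbits of n.n.H.\ Banach-Lie groupoids}\label{Sect3}

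\subsection{Definition and first properties}

\begin{definition}
\normalfont
(Cf.\ \cite[Def.~3.2]{BGJP19}.)
Let $\Gc\tto M$ be a groupoid with source $\sbf$ and target $\tbf$, the product $gh$ being defined when $\sbf(g)=\tbf(h)$.
It is a \emph{n.n.H.\ Banach-Lie groupoid} if $\Gc$ is a n.n.H.\ Banach manifold, $M$ is a Hausdorff Banach manifold, $\sbf$ is a submersion, and the inversion and the multiplication are smooth.
\end{definition}

Here $\tbf$ is a submersion because $\tbf(g)=\sbf(g^{-1})$, and the composable pairs form an embedded submanifold of $\Gc\times\Gc$.
So the pointwise product of two composable smooth maps into $\Gc$ is smooth.
For $x,y\in M$ and $g\in\Gc$ we write
\begin{gather*}
\Gc(x,-):=\sbf^{-1}(x),\qquad \Gc(-,y):=\tbf^{-1}(y),\qquad \Gc(x,y):=\Gc(x,-)\cap\Gc(-,y),\\
\Gc(x):=\Gc(x,x),\qquad \tbf_x:=\tbf\vert_{\Gc(x,-)},\qquad \Gc.x:=\tbf(\Gc(x,-)),\\
\Ac_x:=T_{\1_x}(\Gc(x,-)),\qquad \Delta_g:=\ker T_g\sbf\cap\ker T_g\tbf .
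\end{gather*}
If $g\in\Gc(x,y)$, then $\Delta_g=\ker T_g\tbf_x$, and the translations
$$L_g\colon\Gc(-,x)\to\Gc(-,y),\ h\mapsto gh,\qquad R_g\colon\Gc(y,-)\to\Gc(x,-),\ h\mapsto hg$$
are diffeomorphisms.

\begin{lemma}\label{basic}
Let $\Gc\tto M$ be a n.n.H.\ Banach-Lie groupoid and $y\in M$.
\begin{enumerate}[{\rm(i)}]
\item The fiber $\Gc(y,-)$ is Hausdorff.
\item There are an open neighborhood $U$ of $y$, an open neighborhood $B$ of $0$ in a Banach space $\EE$, and a diffeomorphism $\sigma$ of $U\times B$ onto an open subset of $\Gc$, with $\sbf(\sigma(z,v))=z$ and $\sigma(z,0)=\1_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(p,q)$ with $\tbf(p)=\tbf(q)$ form a closed subset of $\Gc(y,-)^2$.
Inside it the diagonal is given by $p^{-1}q=\1_y$, hence is closed.
This proves~(i).

The local form of $\sbf$ at $\1_y$ gives $\sigma$ with $\sbf(\sigma(z,v))=z$ and $\sigma(y,0)=\1_y$.
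Since $\1_z=\sigma(z,0)^{-1}\sigma(z,0)$ is smooth in $z$, near $y$ one has $\1_z=\sigma(z,b(z))$ with $b$ smooth and $b(y)=0$.
To get (ii), replace $\sigma(z,v)$ by $\sigma(z,v+b(z))$ and shrink $U$ and~$B$.
\qed
\end{proof}

Charts as in (ii) are standard; see for instance \cite[\S 2.3]{Sh26}.

\subsection{The orbit theorem}

\begin{theorem}\label{main}
Every n.n.H.\ Banach-Lie groupoid $\Gc\tto M$ has the following properties.
\begin{enumerate}[{\rm(i)}]
\item For each connected component $N$ of $M$, the sets $\sbf^{-1}(N)$ and $\tbf^{-1}(N)$ are open and closed submanifolds of~$\Gc$.
Given $x\in N$, they are pure if and only if the spaces $\Ac_x\times T_yM$, for $y\in\tbf(\sbf^{-1}(N))$, are mutually isomorphic.
This holds in particular if $M$ is pure or $N$ is a union of orbits.

\item For $x\in M$ and $y\in\Gc.x$, the set $\Gc(x,y)$ is a closed embedded submanifold of $\Gc$, whose tangent space at $g$ is $\Delta_g$.
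The isotropy group $\Gc(x)$ is a Banach-Lie group in the induced topology, with $T_{\1_x}(\Gc(x))=\Delta_{\1_x}$.

\item Let $x\in M$ be such that $\Delta_{\1_x}$ splits in $T_{\1_x}\Gc$.
Then $\Gc.x$ has a unique Banach manifold structure for which $\tbf_x\colon\Gc(x,-)\to\Gc.x$ is a principal $\Gc(x)$-bundle.
Both $\Gc(x,-)$ and $\Gc.x$ are Hausdorff, and $\Gc.x\hookrightarrow M$ is a weak immersion.
The orbit is pure if and only if the spaces $\Ac_y/\Delta_{\1_y}$, for $y\in\Gc.x$, are mutually isomorphic.
This holds in particular if $\Gc(x,-)$ is connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout the proof $g\in\Gc(x,y)$, $P:=\Gc(x,-)$, and $H:=\Gc(x)$.

\emph{Assertion} (i).
The two sets are open and closed because $N$ is, and the inversion exchanges them.
The diffeomorphism $\Gc(-,y)\to P$, $h\mapsto h^{-1}g$, sends $g$ to $\1_x$, so $\ker T_g\tbf\simeq\Ac_x$.
As $\tbf$ is a submersion,
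\begin{equation}\label{model}
T_g\Gc\simeq\Ac_x\times T_yM .
\end{equation}
By Lemma~\ref{basic}(ii), the isomorphism class of $\Ac_x$ is locally constant in $x$, hence constant on~$N$.
The assertion follows.

\emph{Assertion} (ii).
Take $\sigma$ at $y$ as in Lemma~\ref{basic}(ii).
For $h\in\tbf_x^{-1}(U)$, $z\in U$ and $v\in\EE$ define
\begin{align*}
X(h,v)&:=\frac{\de}{\de\varepsilon}\Big\vert_{\varepsilon=0}\sigma(\tbf(h),\varepsilon v)\,h\in T_hP,\\
Y(z,v)&:=\frac{\de}{\de\varepsilon}\Big\vert_{\varepsilon=0}\tbf(\sigma(z,\varepsilon v))\in T_zM .
\end{align*}
These maps are smooth, and linear in~$v$.
The identity $\tbf(kh)=\tbf(k)$ gives
$$T_h\tbf_x(X(h,v))=Y(\tbf(h),v).$$
Parametrize $P$ near $g$ by $u\mapsto\sigma(y,u)g$, and use any chart of $M$ centered at~$y$.
In these coordinates $X(0,v)=v$, so Lemma~\ref{key} applies to $f=\tbf_x$.
It provides a chart $e^{-1}$ of $P$ at $g$ in which $\Gc(x,y)=\tbf_x^{-1}(y)$ corresponds to the closed subspace $\ker T_g\tbf_x=\Delta_g$.
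Hence the closed set $\Gc(x,y)$ is an embedded submanifold of $P$, and so of $\Gc$, with the stated tangent spaces.
The multiplication and inversion of $H$ are smooth as maps into $\Gc$, hence as maps into $H$, and $H$ is Hausdorff by Lemma~\ref{basic}(i).

\emph{Assertion} (iii).
The translation $L_g$ maps $H$ diffeomorphically onto $\Gc(x,y)$, so $TL_g(\Delta_{\1_x})=\Delta_g$.
Since $\Delta_{\1_x}$ splits in $T_{\1_x}(\Gc(-,x))$, the space $\Delta_g$ splits in $T_g(\Gc(-,y))$, hence in $T_g\Gc$, hence in $T_gP$.
Using a chart, choose an embedded submanifold $S\subseteq P$ through $g$ with $T_gP=T_gS\oplus\Delta_g$, and consider
$$\mu\colon S\times H\to P,\qquad \mu(p,h):=ph .$$
Its tangent map at $(g,\1_x)$ is the isomorphism $(\xi,\eta)\mapsto\xi+TL_g(\eta)$.
So, after shrinking $S$, there is an open neighborhood $W$ of $\1_x$ in $H$ such that $\mu\vert_{S\times W}$ is a diffeomorphism onto an open set.
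Because $H$ carries the induced topology, we can shrink $S$ further so that $p^{-1}q\in W$ whenever $p,q\in S$ and $\tbf(p)=\tbf(q)$.
For such a pair, the equality $\mu(p,p^{-1}q)=\mu(q,\1_x)$ forces $p=q$.

Thus $\tbf\vert_S$ is injective, and therefore so is~$\mu$.
As $\mu(p,hk)=\mu(p,h)k$, the map $\mu$ is a local diffeomorphism everywhere.
It is then an $H$-equivariant diffeomorphism of $S\times H$ onto the open set $SH=\tbf_x^{-1}(\tbf(S))$.

As $g$ runs over $P$, the sets $\tbf(S)$ cover $\Gc.x$, and we parametrize them by the bijections $\tbf\vert_S$.
The transition map from $S$ to a second slice $\widetilde S$ is ${\rm pr}_1\circ\widetilde\mu^{-1}$ on the open subset $S\cap\widetilde SH$ of $S$, and is smooth.
So $\Gc.x$ is a manifold, and the maps $\mu$ are local trivializations of $\tbf_x$ as a principal $H$-bundle.
This structure is unique, since the identity map between two such structures is locally the composition of $\tbf_x$ with a smooth section.

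The inclusion $\Gc.x\hookrightarrow M$ is locally the smooth map $\tbf\vert_S$, whose tangent map at $g$ has kernel $T_gS\cap\Delta_g=\{0\}$.
It is therefore a weak immersion, and $\Gc.x$ is Hausdorff because $M$ is.
The fiber $P$ is Hausdorff by Lemma~\ref{basic}(i).
Finally, using $R_g$,
$$T_y(\Gc.x)\simeq T_gP/\Delta_g\simeq\Ac_y/\Delta_{\1_y},$$
which is the purity criterion.
If $P$ is connected, then $\Gc.x$ is connected, hence pure.
\qed
\end{proof}

\begin{remark}
\normalfont
In \cite[Th.~3.3]{BGJP19} the set $\Gc(x,y)$ is given the structure of an immersed manifold with tangent spaces $\Delta_g$.
The identity map from that structure to ours is smooth with invertible tangent maps, so the two coincide.
Part (iii) of that theorem assumes that $\Gc(x,y)$ is a split submanifold for all $y\in\Gc.x$, which contains our hypothesis at the single point~$\1_x$.
That hypothesis is also necessary, since a bundle projection has split kernels.

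Thus Theorem~\ref{main} contains all of \cite[Th.~3.3]{BGJP19}, apart from the unconditional claims made there that $\sbf^{-1}(N)$ and $\tbf^{-1}(N)$ are pure in (i), and that $\Gc.x$ is pure in~(iii).
\end{remark}

\section{Examples concerning purity}\label{Sect4}

\subsection{Two counterexamples}

\begin{example}\label{ex1}
\normalfont
Let $\Gc=M\times M$ be the pair groupoid of $M=\{x\}\sqcup\RR$, and let $N=\{x\}$.
Then $\sbf^{-1}(N)=\Gc(x,-)$ is diffeomorphic to $M$, which is not pure.
Each $\Gc(x,y)$ is a point, hence a split submanifold.
As $\Gc(x)$ is trivial, the bundle projection $\tbf_x$ is a diffeomorphism, so the orbit is not pure either.
\end{example}

By Theorem~\ref{main}(i), the first claim becomes true when $M$ is pure.
The second can fail even when $\Gc$ is pure and $M$ is a Hilbert space.

\begin{example}\label{ex2}
\normalfont
Let $M:=\RR\times\ell^2$, let $D$ be the backward shift on the real space $\ell^2$, and define
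$$\varphi\colon M\to M,\qquad\varphi(\tau,v):=(\tau(\tau-1),\,(1-\tau)v+\tau Dv).$$
The zero set $Z=\{(0,0)\}\cup(\{1\}\times\ker D)$ of $\varphi$ consists of a point and a line.
The derivative of $\varphi$ is $(\lambda,w)\mapsto(-\lambda,w)$ at $(0,0)$, and $(\lambda,w)\mapsto(\lambda,Dw-\lambda v)$ at $(1,v)\in Z$.
In both cases it is surjective, so it has a bounded right inverse.
Consider the groupoid
$$\Gc:=\{(y,a,x)\in M\times\GL(M)\times M\mid a\varphi(x)=\varphi(y)\}$$
with source $x$, target $y$, and product $(z,b,y)(y,a,x)=(z,ba,x)$.

The derivative of $a\varphi(x)-\varphi(y)$ with respect to $(y,a)$ is
$$(\eta,\alpha)\mapsto\alpha\varphi(x)-\varphi'(y)\eta .$$
It has a bounded right inverse at every point of $\Gc$: if $\varphi(x)\ne0$ use rank-one operators $\alpha$, and if $\varphi(x)=0$ use the fact that $y\in Z$.
Hence the map $(y,a,x)\mapsto(a\varphi(x)-\varphi(y),x)$ is a submersion near~$\Gc$.
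It follows that $\Gc$ is an embedded submanifold on which $\sbf$ is a submersion.
So $\Gc\tto M$ is a Banach-Lie groupoid, and $\Gc$ is pure by Theorem~\ref{main}(i).

For $x,y\in Z$, the submanifold $\Gc(x,y)=\{y\}\times\GL(M)\times\{x\}$ is split in the ambient product, hence in~$\Gc$.
Moreover $\Gc(x,-)=Z\times\GL(M)\times\{x\}$ is a trivial principal bundle over~$Z$.
The orbit $\Gc.x$ is therefore the manifold $Z$, whose components have dimensions $0$ and~$1$.
\end{example}

\subsection{The classical cases}

\begin{example}
\normalfont
Let $\Gc$ be finite-dimensional and $M$ pure.
Applying \eqref{model} to $g\in\Gc(x,y)$ and to $g^{-1}$ gives $\dim\Ac_x=\dim\Ac_y$, while conjugation by $g$ gives $\dim\Gc(x)=\dim\Gc(y)$.
So all orbits are pure by Theorem~\ref{main}(iii).
\end{example}

\begin{example}
\normalfont
Let a Banach-Lie group $G$ act smoothly on a Banach manifold~$M$.
Theorem~\ref{main}(ii), applied to the action groupoid, shows that every stabilizer $G(x)$ is an embedded submanifold of $G$ and a Banach-Lie group in the induced topology.
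No condition on the kernel or the range of the differential of the orbit map is needed.
(See \cite{AN09} for an approach to non-split Lie subgroups through an implicit function theorem.)
If the Lie algebra of $G(x)$ splits in that of $G$, then Theorem~\ref{main}(iii) gives the homogeneous manifold $G/G(x)$.
It is pure because $G$ acts transitively on it by diffeomorphisms.
\end{example}

\end{document}
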